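# G-betweenness of All Nodes in Nearly Linear Time

Claude

*Autonomous unpublished manuscript*

G-betweenness is the total relative loss of conductance caused by removing a node from a network. We show that its values at all nodes of a weighted network with $m$ links can be found to relative error $\varepsilon$ in time $\tilde O(m/\varepsilon^2)$. Under the Orthogonal Vectors Hypothesis, a polylogarithmic dependence on $1/\varepsilon$ is impossible in truly subquadratic time, even for one node.

PACS numbers: 89.75.Hc, 02.70.-c

## 1. Introduction

Social, transport and communication systems are commonly studied as complex networks [1], and a recurring task is to find the nodes on which communication between the others depends. Shortest paths give an incomplete answer, since many long routes may carry more than one short route.

Zhenirovskyy, Lande and Snarskii [2] treated link weights as conductances and introduced two characteristics. The cohesion factor $K_{ij}$ is the conductance $G_{ij}$ between nodes $i$ and $j$, divided by its average over linked pairs. The G-betweenness of node $k$ is

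$$GB_k=\sum_{\substack{i\ne j\\ i,j\ne k}}\frac{G_{ij}-G^k_{ij}}{G_{ij}},\tag{1}$$

where $G^k_{ij}$ is the conductance after $k$ is removed. For $n$ nodes, evaluating (1) at every $k$ takes $O(n^4)$ operations by repeated matrix inversion, or $O(n^2m)$ by low-rank updates. We know of no earlier subquadratic algorithm with a relative error guarantee.

Related quantities have received more attention. Current-flow betweenness [3, 4] measures currents in the intact network. Conductances can be approximated in nearly linear time [5], but this does not control the small differences in (1). The closest result is due to Li and Zhang [6]. They multiply the links of a node by $\theta\in(0,1/2]$ and approximate the increase in the sum of all resistances, for every node, in time $\tilde O(m\theta^{-2.5}\varepsilon^{-4})$. Their bound does not cover full removal, and their quantity is linear in the changes of resistance, whereas (1) is not.

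Our main result, Theorem 1, approximates all the values (1) in time $\tilde O(m/\varepsilon^2)$. The method also reduces the bound of [6] to $\tilde O(m/\varepsilon^2)$, with only polylogarithmic dependence on $1/\theta$. Theorem 2 is the conditional lower bound for high accuracy.

We use several known ideas: recursive Schur complements [6, 7], estimation of nonlinear sums through Laplace transforms and Lévy processes [8, 9], multilevel Monte Carlo [10], and distance-based sampling of pairs [11, 12].

Throughout, the network is connected and undirected, $n\ge3$, and weights lie in $[1,W]$. Hence $1/n\le G_{ij}\le nW$. The symbol $\tilde O$ hides a fixed power of $\log(nW/\varepsilon)$. We count arithmetic operations and draws from standard distributions, for which constant expected-time generators exist [13]. The circuit calculation and the multilevel estimate are given in the Appendix.

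## 2. Cohesion factor and the sampling of pairs

Let $L$ be the Laplace matrix and $L^+$ its pseudoinverse. For an unordered pair $p=\{i,j\}$ put $b_p=e_i-e_j$, in either orientation. Its resistance is $R_p=1/G_{ij}=b_p^TL^+b_p$.

Removing a node may disconnect the network, so we first weaken its links instead. Let $S_k$ be the Laplace matrix of the links at $k$. For $0<\theta\le 1/2$ and a vector of currents $d$ with zero sum, define

$$L_k=L-(1-\theta)S_k,\qquad \Delta_k(d)=d^T(L_k^+-L^+)d.$$

Since $\theta L\preceq L_k\preceq L$, the quadratic form $\Delta_k$ is positive semidefinite. Write $\Delta_k(p)=\Delta_k(b_p)$. The relative loss of conductance of a pair, and the total loss, are

$$\ell_k(p)=f\!\left(\frac{\Delta_k(p)}{R_p}\right),\qquad \Gamma_k=\sum_{p\not\ni k}\ell_k(p),\qquad\text{where } f(t)=\frac t{1+t}.\tag{2}$$

**Lemma 1.** We have $0\le GB_k-2\Gamma_k\le\theta n^4W$. If $k$ has one neighbour, then $GB_k=0$. Otherwise $GB_k\ge1/(nW)$.

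*Proof.* The conductance between $i$ and $j$ is the least energy of a potential with $x_i=1$ and $x_j=0$. In the network without $k$, take a minimizer with values in $[0,1]$ and extend it by $x_k=0$. The weakened links add at most $\theta nW$ to its energy. So the conductance in $L_k$ lies between $G^k_{ij}$ and $G^k_{ij}+\theta nW$. Dividing by $G_{ij}\ge1/n$ and summing proves the first claim.

A node with one neighbour carries no current between other nodes. If $k$ has two neighbours $u,v$, the path $u,k,v$ has conductance at least $1/2$. The same minimum principle gives $G_{uv}\ge G^k_{uv}+1/2$. The terms $(u,v)$ and $(v,u)$ of (1) therefore contribute at least $1/(nW)$. ∎

A few pairs can account for most of $\Gamma_k$, so uniform sampling of pairs is not enough. The next lemma identifies the pairs that can do so, in terms that do not depend on $k$.

**Lemma 2.** Let a node set $C$ contain $i$ and $j$, and suppose $R_{uv}\le\alpha R_{ij}$ for all $u,v\in C$. Then, for every $k\ne i,j$,

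$$\ell_k(\{i,j\})\le\frac{4\alpha\,\Gamma_k}{|C|-1}.\tag{3}$$

*Proof.* Put $t_p=\Delta_k(p)/R_p$ and take $u\in C\setminus\{i,j,k\}$. Positive semidefiniteness gives $\Delta_k(\{i,j\})\le2\Delta_k(\{i,u\})+2\Delta_k(\{u,j\})$. Hence $t_{ij}\le2\alpha(t_{iu}+t_{uj})$. The function $f$ is increasing and subadditive, and $f(\beta t)\le\beta f(t)$ for $\beta\ge1$. Thus

$$\ell_k(\{i,j\})\le2\alpha\big(\ell_k(\{i,u\})+\ell_k(\{u,j\})\big).$$

Sum over $u$ and add the trivial inequality $\ell_k(\{i,j\})\le2\alpha\ell_k(\{i,j\})$. The pairs on the right are distinct, and the number of inequalities is at least $\max(1,|C|-2)\ge(|C|-1)/2$. ∎

This connects the two characteristics of [2]. Suppose $r$ nodes $u\neq i$ satisfy $K_{iu}\ge K_{ij}$. Together with $i$ they form a set with $\alpha=2$, because resistance is a metric. Letting $\theta\to0$ in (3) gives

$$\frac{G_{ij}-G^k_{ij}}{G_{ij}}\le\frac{4\,GB_k}{r}.$$

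So only pairs of high cohesion rank can carry a large share of any node's G-betweenness. We now sample accordingly.

**Lemma 3.** In time $\tilde O(m)$, with probability at least $1-1/(2n)$, one can construct probabilities $q_p>0$ and an integer $N=\tilde O(n)$ such that

$$\ell_k(p)\le Nq_p\Gamma_k\quad(p\not\ni k),\qquad Nq_p\ge1/n.\tag{4}$$

The remaining probability $1-\sum_p q_p$ is assigned to an empty draw. Making a draw or evaluating $q_p$ takes time $\tilde O(1)$.

*Proof.* Tool (B) of the Appendix gives points $z_u$ in dimension $\kappa=O(\log n)$ with

$$R_{uv}/2\le\|z_u-z_v\|^2\le2R_{uv}.$$

Their distances lie between $(2nW)^{-1/2}$ and $(2n)^{1/2}$. We can therefore list $O(\log (nW))$ powers of two so that, for every distance $y$, some listed $s$ lies in $[2\sqrt\kappa\,y,4\sqrt\kappa\,y]$. For each $s$, partition the points by $O(\log n)$ independent, uniformly shifted cubic grids of side $s$. Let $J$ be the total number of partitions.

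Fix $i,j$, put $y=\|z_i-z_j\|$, and take the corresponding $s$. One grid separates $i$ from $j$ with probability at most $\|z_i-z_j\|_1/s\le1/2$. With the required probability, every pair therefore shares a cell $C$ at its own scale. This cell has diameter at most $\sqrt\kappa\,s\le4\kappa y$, so it satisfies Lemma 2 with $\alpha=64\kappa^2$.

To make a draw, choose a partition uniformly, then a node uniformly, then another node uniformly from its cell. If there is no other node, the draw is empty. Then

$$q_p=\frac2{nJ}\sum_{C\supseteq p}\frac1{|C|-1},$$

where the sum runs over the cells of all $J$ partitions. With $N=\lceil2\alpha nJ\rceil$, (3) gives the first inequality in (4), and $|C|\le n$ gives the second. ∎

## 3. G-betweenness

Consider first the six-node example of [2], with unit links 12, 23, 25, 26, 34, 36, 45 and 46. A unit current from 2 to 4 divides equally among nodes 3, 5 and 6, so $R_{24}=2/3$. Removing node 5 raises this resistance to $1$, an increase of

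$$\frac13=\frac29+\frac19.$$

The first term is the power dissipated in the links of node 5. The second is the power needed to send its current $1/3$ through the remaining network. In general, too, the increase is a sum of two nonnegative terms, as (A.1) shows. This lets us approximate it without subtracting nearly equal numbers.

Call a positive vector $X=(X_k)$, indexed by the nodes, **fast** if the following holds. For all $\delta,\rho\in(0,1/2]$, one can compute $\hat X$ in time $\tilde O(m/\delta^2)$ so that, with probability at least $1-\rho$,

$$|\hat X_k-X_k|\le\delta X_k\quad\text{for all }k.$$

In Lemmas 4–7, $\xi>0$ is a small offset. There $\tilde O$ also hides logarithms of $1/\theta$, $1/\xi$, $1/\delta$, $1/\rho$ and of an upper bound on the input numbers. In our application all of these numbers are polynomial in $nW/\varepsilon$.

The next two lemmas are proved in the Appendix.

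**Lemma 4.** For any $d$ with zero sum, the vector $(\xi+\Delta_k(d))_k$ is fast.

**Lemma 5.** Suppose a random object $\omega$ can be drawn in time $\tilde O(m)$ and the vector $X(\omega)$ is fast, where the failure probability may include the choice of $\omega$. If $\mathbb EX_k^2\le24(\mathbb EX_k)^2$ for all $k$, then $\mathbb EX$ is fast.

Lemma 5 says that averaging costs no further power of $1/\delta$. We apply it three times: to pass from one current vector to many pairs, to apply $f$, and to pass from a sample to all pairs.

**Lemma 6.** For a list of $\tilde O(n)$ pairs, possibly repeated, with weights $h_p\ge0$, the vector

$$Z_k=\xi+\sum_{p\not\ni k}h_p\Delta_k(p)$$

is fast.

*Proof.* Put each node in a set $U$ independently with probability $1/2$. Give each list entry an independent random sign $\sigma_p$, and set

$$d=\sum_{p\subseteq U}\sigma_p\sqrt{h_p}\,b_p,\qquad X_k=\xi+8\cdot\mathbf 1[k\notin U]\,\Delta_k(d).$$

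This vector is fast by Lemma 4 with offset $\xi/8$. For $p\not\ni k$, the event that $p\subseteq U$ and $k\notin U$ has probability $1/8$. Hence $\mathbb EX_k=Z_k$.

For any positive semidefinite matrix $B$, random signs satisfy

$$\mathbb E(\sigma^TB\sigma)^2=(\operatorname{tr}B)^2+2\sum_{a\ne b}B_{ab}^2\le3(\operatorname{tr}B)^2.\tag{5}$$

Given $U$ with $k\notin U$, the mean of $\Delta_k(d)$ is $Z_U=\sum_{p\subseteq U}h_p\Delta_k(p)\le Z_k-\xi$. Therefore

$$\mathbb E(X_k-\xi)^2\le192\,(Z_k-\xi)\,\mathbb E\big[\mathbf 1[k\notin U]Z_U\big]=24(Z_k-\xi)^2.$$

Thus $\mathbb EX_k^2\le24Z_k^2$, and Lemma 5 applies. ∎

**Lemma 7.** For a list of $\tilde O(n)$ pairs, possibly repeated, with weights $a_p\ge0$, the vector

$$F_k=\xi+\sum_{p\not\ni k}a_p\,\ell_k(p)$$

is fast.

*Proof.* Use tool (B) to estimate each listed $R_p$ by a number $r_p$ with relative error $\delta$. This takes time $\tilde O(m/\delta^2)$. For $\beta>0$, the value $f(\beta t)$ lies between $f(t)$ and $\beta f(t)$. Replacing $R_p$ by $r_p$ in (2) therefore changes $F_k$ by a factor $1+O(\delta)$. From now on, $F_k$ denotes the modified sum.

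Fix $\tau>0$. Independently for each entry, let $T_p$ be the sum of a Poisson number, with mean $\tau a_p$, of independent exponential variables of mean one. It is generated by one Poisson draw and one gamma draw. For $t\ge0$,

$$\mathbb Ee^{-tT_p}=\exp\!\Big[\tau a_p\Big(\frac1{1+t}-1\Big)\Big]=e^{-\tau a_pf(t)}.$$

Consequently, the linear expression

$$Z_k=\tau\xi+\sum_{p\not\ni k}\frac{T_p}{r_p}\Delta_k(p)\qquad\text{satisfies}\qquad\mathbb Ee^{-Z_k}=e^{-\tau F_k}.\tag{6}$$

By Markov's inequality, $\sum_p T_p\le\tau\sum_p a_p/\rho$ except with probability $\rho$. We count the exception as a failure. Lemma 6 then shows that $Z$ is fast.

If $|\hat Z-Z|\le\delta Z$ and $\delta\le1/2$, then $|e^{-\hat Z}-e^{-Z}|\le\delta Ze^{-Z/2}\le\delta$. So the vector $(1+e^{-Z_k})_k$ is fast, and its entries lie in $[1,2]$. By Lemma 5 and (6), we obtain estimates $\hat y_k$ of all the numbers $y_k=e^{-\tau F_k}$, with absolute error $\delta/20$, in time $\tilde O(m/\delta^2)$.

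Do this for every power of two $\tau$ between $1/(2\xi+2\sum_p a_p)$ and $1/\xi$. For each $k$, one of these values has $\tau F_k\in(1/2,1]$, and then $\hat y_k\in[0.3,0.7]$. Choose any $\tau$ whose estimate lies in this interval, and return $-\tau^{-1}\ln\hat y_k$.

For the chosen $\tau$ we have $y_k\in[1/4,3/4]$. Hence

$$|\ln\hat y_k-\ln y_k|\le\delta/5,\qquad \tau F_k\ge\ln(4/3)>1/5.$$

The relative error of this step is at most $\delta$. Dividing $\delta$ by a constant at the outset completes the proof. ∎

**Theorem 1.** For every $\varepsilon\in(0,1)$, a randomized algorithm running in time $\tilde O(m/\varepsilon^2)$ returns numbers $g_k$ such that, with probability at least $1-1/n$,

$$(1-\varepsilon)GB_k\le g_k\le(1+\varepsilon)GB_k\quad\text{for all nodes }k.$$

*Proof.* Take $\theta=\varepsilon/(4n^5W^2)$ and $\xi=\varepsilon/(8nW)$. Construct the distribution of Lemma 3, and condition on its success. Draw a list of $N$ independent samples, discard the empty ones, and put $a_p=1/(Nq_p)\le n$. By Lemma 7, the resulting vector $F$ is fast.

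The number $F_k-\xi$ is the average of $N$ independent copies of $\ell_k(p)/q_p$, counted as zero if the draw is empty or contains $k$. Each copy has mean $\Gamma_k$, and by (4) it is at most $N\Gamma_k$. Thus

$$\mathbb EF_k=\xi+\Gamma_k,\qquad\operatorname{Var}F_k\le\Gamma_k^2.$$

Lemma 5 shows that $(\xi+\Gamma_k)_k$ is fast. Estimate it with $\delta=\varepsilon/2$ and $\rho=1/(2n)$.

For a node with one neighbour, return $0$. For any other node, return twice the estimate. Lemma 1 gives $|2(\xi+\Gamma_k)-GB_k|\le(\varepsilon/4)GB_k$, so the total relative error is at most $\varepsilon$. ∎

The quantity studied by Li and Zhang needs only one averaging step.

**Corollary.** The $\theta$-Kirchhoff vertex centralities $\mathcal C_k=n\operatorname{tr}(L_k^+-L^+)$ of [6] can all be approximated to relative error $\varepsilon$, with probability at least $1-1/n$, in time $m\varepsilon^{-2}\operatorname{polylog}(nW/(\varepsilon\theta))$.

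*Proof.* Draw a vector of random signs, subtract its mean, and multiply by $\sqrt n$ to obtain $d$. Then $\mathbb E\Delta_k(d)=\mathcal C_k$. By (5) and Lemmas 4 and 5, the vector $(\xi+\mathcal C_k)_k$ is fast.

The number $\mathcal C_k$ is the total increase of resistance over all pairs. The conductance between $k$ and any neighbour falls by at least $1/2$, so $\mathcal C_k\ge1/(2n^2W^2)$. It suffices to take $\xi=\varepsilon/(8n^2W^2)$ and $\delta=\varepsilon/2$. ∎

## 4. High accuracy

A single conductance can be computed in nearly linear time with polylogarithmic dependence on $1/\varepsilon$. We show that G-betweenness is unlikely to behave in this way.

In the Orthogonal Vectors problem we are given two sets $A,B$ of $N$ vectors in $\{0,1\}^r$. The question is whether $a\cdot b=0$ for some $a\in A$ and $b\in B$. The Orthogonal Vectors Hypothesis states that no randomized word-RAM algorithm solves this in time $N^{2-\eta}\operatorname{poly}(r)$ for any $\eta>0$. It follows from the randomized Strong Exponential Time Hypothesis [14]. Reductions with one node per coordinate are familiar from shortest-path centralities [15]; here we use an electrical version.

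**Theorem 2.** Under this hypothesis, for every $\eta>0$, no randomized algorithm approximates $GB_k$ at one given node to relative error $\varepsilon$ in time $m^{2-\eta}\operatorname{polylog}(W/\varepsilon)$. This holds even for rational weights with $O(\log n)$ bits.

*Proof.* Replace each $a\in A$ by $(a,\mathbf 1-a,\mathbf 0,1,0)$ and each $b\in B$ by $(b,\mathbf 0,\mathbf 1-b,0,1)$. The new vectors have $D=3r+2$ coordinates and exactly $s=r+1$ ones. Products between $A$ and $B$ are unchanged, and products within either set are positive. Let $N_h$ count the unordered pairs at Hamming distance $h$. An orthogonal pair exists exactly when $N_{2s}>0$.

Put $P_0=N^2+2s+2sD(2N+1)$ and find a prime $P\in[P_0,2P_0]$ by random trials. Set $z=P-2s$ and $\lambda=z/(2s)$.

The network has a node for each vector, a node for each coordinate, and the node $k$. Its links are as follows.

- Each vector is joined with weight $1$ to the $s$ coordinates where it equals one.
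- Coordinates $c\ne c'$ are joined with weight $\lambda/D-\nu_{cc'}/s\ge1$, where $\nu_{cc'}$ counts the vectors equal to one at both.
- The node $k$ is joined to every coordinate with weight $\lambda$.

Thus $m=O(Nr+r^2)$ and $W\le 2P_0$.

Eliminating a vector node adds $1/s$ between every two of its coordinates. Eliminating $k$ adds $\lambda/D$ between every two coordinates. The Schur complement on the coordinates is therefore $\mu(I-\mathbf 1\mathbf 1^T/D)$, where $\mu=2\lambda$ with $k$ present and $\mu=\lambda$ with $k$ removed.

A unit current entering a vector node $x$ contributes $1/s$ to the energy and acts on the coordinates as the current vector $x/s$. For vectors $x,y$ at Hamming distance $h$, block elimination gives

$$R_{xy}=\frac2s+\frac h{s^2\mu},\qquad R_{xc}=\frac1s+\frac{1+1/s-2x_c/s}{\mu},\qquad R_{cc'}=\frac2\mu.$$

The pairs containing a coordinate thus contribute to $GB_k$ an explicit rational number $E$, depending only on $N,s,D,\lambda$. The relative loss for $\{x,y\}$ is $h/(2(z+h))$. Hence

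$$GB_k-E=\sum_{h=1}^{2s}\frac{hN_h}{z+h}.\tag{7}$$

Let $\Pi=\prod_{h=1}^{2s}(z+h)$. Then $\Pi(GB_k-E)$ is an integer. Since $GB_k\le n^2$, an estimate with $\varepsilon=1/(4n^2\Pi)$ determines this integer by rounding.

Modulo $P=z+2s$, only the last term of (7) survives, and the integer is congruent to

$$2s\,N_{2s}\prod_{h<2s}(z+h).$$

All factors other than $N_{2s}$ lie strictly between $0$ and $P$, and $N_{2s}\le N^2<P$. So the residue is nonzero exactly when an orthogonal pair exists.

Finally, $\log(1/\varepsilon)=O(r\log(Nr))$. An algorithm as in the statement, with $\eta\le1$, would solve Orthogonal Vectors in time $N^{2-\eta/2}\operatorname{poly}(r)$. ∎

## Conclusion

G-betweenness can be approximated at all nodes in nearly linear time, with a relative guarantee that covers both cut nodes and nodes of very small score. The bound does not depend on the degrees, the diameter or the spectral gap. It rests on three facts: cohesion rank limits the contribution of a pair, an increase of resistance splits into nonnegative terms, and the relative loss of conductance is the Laplace exponent of a compound Poisson variable.

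We have not optimized the logarithmic factors or tested the algorithm numerically. The best exponent of $1/\varepsilon$ remains open.

## Appendix

For a Laplace matrix $A$ and a node set $T$, the Schur complement is defined by

$$x^T\operatorname{Sc}(A,T)\,x=\min\{y^TAy:\ y|_T=x\}.$$

Write $A\approx_\delta B$ for $e^{-\delta}B\preceq A\preceq e^\delta B$. We use three published tools. Each applies to a connected network with Laplace matrix $A$, $n'$ nodes and $m'$ links. Each succeeds with probability $1-\rho$, at a cost polylogarithmic in $1/\rho$.

**(A)** [16] For $b$ with zero sum, one can find $x$ with $\|x-A^+b\|_A\le\eta\|A^+b\|_A$ in time $m'\operatorname{polylog}(n'/\eta)$. Here $\|x\|_A^2=x^TAx$.

**(B)** [5] In time $\tilde O(m'/\delta^2)$ one can find points in dimension $O(\delta^{-2}\log(n'/\rho))$ whose squared distances approximate all resistances to relative error $\delta$.

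**(C)** [7, Theorem 2.2] For $\delta\le1/2$, in time $\tilde O(m'+n'/\delta^2)$ one can find a Laplace matrix $H\approx_\delta\operatorname{Sc}(A,T)$ with $\tilde O(|T|/\delta^2)$ links.

For a disconnected network we apply (C) to each component that meets $T$.

**Proof of Lemma 4.** Put $D_k=(1-\theta)S_k$, so that $Lx=L_kx+D_kx$. Expanding $(Lx)^TL_k^+(Lx)$ and subtracting $x^TLx$ gives

$$Q_k(x):=\Delta_k(Lx)=x^TD_kx+(D_kx)^TL_k^+(D_kx).\tag{A.1}$$

We need $Q_k(\varphi)$ for $\varphi=L^+d$. Compute $\hat\varphi$ by (A). We have $Q_k(x)\le\theta^{-1}\|x\|_L^2$ and $\|\varphi\|_L^2\le n\|d\|_1^2$. Since $\sqrt{Q_k}$ is a seminorm,

$$\Big|\sqrt{Q_k(\hat\varphi)}-\sqrt{Q_k(\varphi)}\Big|\le\gamma:=\eta\sqrt{n/\theta}\,\|d\|_1.$$

It follows that $|Q_k(\hat\varphi)-Q_k(\varphi)|\le\delta Q_k(\varphi)+(1+1/\delta)\gamma^2$. Choose $\eta$ so that the last term is at most $\delta\xi$. It remains to approximate every $Q_k(\hat\varphi)$ to relative error $O(\delta)$.

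The first terms in (A.1), and the vectors $c_k=D_k\hat\varphi$, are computed for all $k$ in time $O(m)$. For the second terms we use a recursion of the type in [6, 7].

For a node set $K$, let $S_K$ be the Laplace matrix of the links touching $K$. Let $T_K$ consist of $K$ and its neighbours, and put $H_K=\operatorname{Sc}(L-S_K,T_K)$. Adding links supported on $T_K$ commutes with taking this Schur complement. For $K'\subset K$ we therefore have

$$H_{K'}=\operatorname{Sc}(H_K+S_K-S_{K'},\,T_{K'}).\tag{A.2}$$

Start with the set of all nodes, for which $H_K=0$, and halve the sets until they are singletons. Evaluate each step (A.2) by (C), with accuracy $\delta/\lceil\log_2n\rceil$. The relation $\approx$ is preserved both by adding a Laplace matrix and by taking a Schur complement. The errors thus add along each branch, and we obtain $\hat H_k\approx_\delta H_{\{k\}}$ for every $k$.

A step from $K$ costs $\tilde O\big(|T_K|/\delta^2+\sum_{u\in K}\deg u\big)$, where $\deg u$ is the number of links at $u$. At each depth, $\sum_K|T_K|\le n+2m$. The total time is $\tilde O(m/\delta^2)$, and $\hat H_k$ has $\tilde O(\deg k/\delta^2)$ links.

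The network $A_k=\hat H_k+\theta S_k$ is connected on $T_{\{k\}}$ and satisfies $A_k\approx_\delta\operatorname{Sc}(L_k,T_{\{k\}})$. The vector $c_k$ has zero sum and is supported on that set. The identity $c^TA^+c=\max_y(2c^Ty-y^TAy)$ then shows that $c_k^TA_k^+c_k$ is within a factor $e^{\pm\delta}$ of $c_k^TL_k^+c_k$.

Solve $A_kx=c_k$ by (A) with $\eta=\delta$. By the Cauchy–Schwarz inequality, $c_k^Tx$ approximates $c_k^TA_k^+c_k$ to relative error $\delta$. These solves take total time $\tilde O(m/\delta^2)$. Both terms of (A.1) are nonnegative, so their sum has relative error $O(\delta)$. Rescaling $\delta$, and dividing $\rho$ among the $O(n^2)$ calls at most, finishes the proof. ∎

**Proof of Lemma 5.** This is the multilevel method [10], stated for relative errors. Let $\delta_l=2^{-l}$ and $\Lambda=\lceil\log_2(2/\delta)\rceil$. Let $X^{(l)}$ be the computed approximation to $X(\omega)$ at accuracy $\delta_l$, and put $X^{(0)}=0$. For the analysis, replace any failed output by $X(\omega)$ itself. Then

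$$|X_k^{(l)}-X_k^{(l-1)}|\le3\delta_lX_k.$$

For each $l=1,\dots,\Lambda$, average

$$N_l=\lceil4000\,\Lambda\,\delta_l^2/\delta^2\rceil$$

independent copies of $X^{(l)}-X^{(l-1)}$. Within each copy, both approximations use the same $\omega$. Let $Y$ be the sum of these averages, and put $\mu_k=\mathbb EX_k$. The expectations telescope, so

$$|\mathbb EY_k-\mu_k|\le\frac\delta2\,\mu_k,\qquad\operatorname{Var}Y_k\le\sum_l\frac{216\,\delta_l^2\mu_k^2}{N_l}\le\frac{\delta^2\mu_k^2}{16}.$$

By Chebyshev's inequality, $|Y_k-\mu_k|\le\delta\mu_k$ with probability at least $3/4$. The coordinatewise median of $O(\log(n/\rho))$ independent repetitions is correct for all $k$ with probability at least $1-\rho/2$.

Give each call failure probability $\rho/2$ divided by the total number of calls. With probability at least $1-\rho/2$, no output was replaced, and the analysis describes the actual run. Each repetition costs $\sum_lN_l\,\tilde O(m/\delta_l^2)=\tilde O(m/\delta^2)$. ∎

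## References

1. M. E. J. Newman, The structure and function of complex networks, *SIAM Review* 45, 167 (2003).
2. M. I. Zhenirovskyy, D. V. Lande, A. A. Snarskii, Detection implicit links and G-betweenness, arXiv preprint (August 2010).
3. M. E. J. Newman, A measure of betweenness centrality based on random walks, *Social Networks* 27, 39 (2005).
4. U. Brandes, D. Fleischer, Centrality measures based on current flow, STACS (2005).
5. D. A. Spielman, N. Srivastava, Graph sparsification by effective resistances, *SIAM J. Comput.* 40, 1913 (2011).
6. H. Li, Z. Zhang, Kirchhoff index as a measure of edge centrality in weighted networks: nearly linear time algorithms, SODA (2018); arXiv:1708.05959.
7. D. Durfee, R. Kyng, J. Peebles, A. B. Rao, S. Sachdeva, Sampling random spanning trees faster than matrix multiplication, STOC (2017); arXiv:1611.07451.
8. E. Cohen, HyperLogLog hyperextended: sketches for concave sublinear frequency statistics, KDD (2017).
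9. S. Pettie, D. Wang, A unified construction of streaming sketches via the Lévy–Khintchine representation theorem, arXiv:2410.17426.
10. M. B. Giles, Multilevel Monte Carlo path simulation, *Operations Research* 56, 607 (2008).
11. J. Alman, T. Chu, A. Schild, Z. Song, Algorithms and hardness for linear algebra on geometric graphs, FOCS (2020); arXiv:2011.02466.
12. K. Quanrud, Spectral sparsification of metrics and kernels, SODA (2021).
13. L. Devroye, *Non-Uniform Random Variate Generation*, Springer (1986).
14. R. Williams, A new algorithm for optimal 2-constraint satisfaction and its implications, *Theoret. Comput. Sci.* 348, 357 (2005).
15. A. Abboud, F. Grandoni, V. Vassilevska Williams, Subcubic equivalences between graph centrality problems, APSP and diameter, SODA (2015).
16. D. A. Spielman, S.-H. Teng, Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems, *SIAM J. Matrix Anal. Appl.* 35, 835 (2014).
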